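\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DiffM}{\mathrm{Diff}^{\infty}(M)}
\newcommand{\DM}[1]{\mathcal{D}^{#1}(M)}
\newcommand{\X}[1]{\mathfrak{X}^{#1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of well-posedness for EPDiff]{A short proof of well-posedness for the EPDiff equation with a pseudo-differential inertia operator}
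\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bauer, Bruveris, Cismas, Escher and Kolev on local and global well-posedness of the EPDiff equation for fractional order metrics on a closed manifold. The main point is that the conjugate of a pseudo-differential operator by a Sobolev diffeomorphism depends smoothly on the diffeomorphism. For symmetric operators of low order we obtain this from a change of variables in a double integral and the Cauchy--Schwarz inequality. All other operators, of any real order, are then reached by factorization and one interpolation. No multilinear commutator estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a simpler proof of the following theorem of Bauer, Bruveris, Cismas, Escher and Kolev~\cite{BBCEK}. Let $(M,g)$ be a closed Riemannian manifold of dimension $d$. By an \emph{inertia operator} we mean an elliptic, $L^2$-symmetric, positive definite pseudo-differential operator on vector fields. The basic example is $A=(1+\Delta)^s$, which defines the $H^s$-metric.

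\begin{thm*}[Local and Global Well-posedness]
Let $A$ be an inertia operator of order $2s$, with $s\ge1/2$. For every smooth initial value, the geodesic equation of the associated right-invariant metric on $\DiffM$ and the EPDiff equation each have a unique maximal smooth solution, which depends smoothly on time and on the initial value. If $s>d/2+1$, these solutions are defined for all $t\in\RR$.
\end{thm*}

We also recover the versions of this result at finite regularity (Theorem~\ref{thm:sobolev}). As in~\cite{BBCEK}, the difficulty lies in the conjugates
\[
A_\varphi:=R_\varphi A R_\varphi^{-1},\qquad R_\varphi f:=f\circ\varphi,
\]
where $\varphi$ belongs to the group $\DM q$ of diffeomorphisms of class $H^q$.

\begin{thm*}[Smooth Conjugation]
Let $q>d/2+1$ and $a,b\in[1-q,q]$. For every $A\in\Psi^{a-b}(M)$, the map
\[
\DM q\to\mathcal L(H^a(M),H^b(M)),\qquad\varphi\mapsto A_\varphi,
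\]
is smooth.
\end{thm*}

The conjugation theorem of~\cite{BBCEK} is the case $a=q$, $0\le b\le q-1$. The larger range is what makes our proof short, because it lets us start from exponents for which the statement is easy.

\subsection*{Context of the result}

Write $\pair\cdot\cdot$ for the $L^2$ pairing. The right-invariant metric defined by $A$ is
\begin{equation}\label{eq:metric}
G_\varphi(v,w)=\pair{A(v\circ\varphi^{-1})}{w\circ\varphi^{-1}}.
\end{equation}
Expressed in the Eulerian velocity $u=\varphi_t\circ\varphi^{-1}$, the geodesic equation on $\DiffM$ becomes the EPDiff equation~\cite{Arn,HM}
\begin{equation}\label{eq:EPDiff}
m_t+\nabla_um+(\nabla u)^tm+(\dive u)\,m=0,\qquad m=Au.
\end{equation}
Ebin and Marsden~\cite{EM} showed how to solve equations of this kind by regarding the geodesic equation as an ODE on a Sobolev completion of the group. Their argument rests on the fact that a differential operator is conjugated to a differential operator with explicit coefficients.

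Two methods have been used to extend this to non-local operators. The first goes back to Escher and Kolev~\cite{EK} and was carried to $\RR^d$ in~\cite{BEK} and to closed manifolds in~\cite{BBCEK}. One computes every derivative of $\varphi\mapsto A_\varphi$ by a recursion, splits it into iterated commutators, and bounds these by multilinear Fourier estimates. On a manifold, the operator, the functions and the diffeomorphisms must first be extended to an ambient Euclidean space. The second method, due to Bauer, Harms and Michor~\cite{BHM}, uses the perturbation theory of the holomorphic functional calculus developed in~\cite{BBHM}. It gives real analytic dependence, for the same range of exponents as above, but it is restricted to functions of a Laplacian.

\subsection*{Strategy of the Proof}

The difference $\delta f(x,y)=f(y)-f(x)$ commutes with diffeomorphisms, just as the differential $df$ does. Up to a term of order zero, a symmetric operator of order less than two with kernel $k$ has the bilinear form $-\frac12\iint k\,\delta f\,\delta h$. Conjugation only changes the coefficient $k$, and the form is bounded on fractional Sobolev spaces by a weighted supremum of $k$. In that norm, smooth dependence on $\varphi$ follows from the chain rule. Next, the operators with smooth conjugates are stable under sums, products and inverses, and they include vector fields. Together with one interpolation, this generates all the remaining cases. Finally, we use the conserved momentum as a fibre coordinate on $T\DM q$. The spray then has a single non-zero component, which is visibly smooth.

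Several ingredients are borrowed. The pull-back of the double integral for $(-\Delta)^s$, $0<s<1$, is used in shape calculus, for instance by Djitte, Fall and Weth~\cite[Section~3]{DFW}. D\"ohrer, Reiter and Schumacher~\cite{DRS} use double integrals to construct fractional order metrics on embedded curves. Conjugating an inverse by inverting the conjugate goes back to~\cite{EM}, and moving along the Sobolev scale with powers of a Laplacian is also a feature of~\cite{BBHM}. Reducing the geodesic equation to first order by its conservation law is the particle trajectory method~\cite{Ebi}; see~\cite{MM,BPV} for EPDiff. The arguments for completeness and regularity in Section~\ref{sec:wp} are known~\cite{GBR,BV,EM,Bru}, and we include them because they are short. To our knowledge, the new point is the reduction of the whole conjugation theorem to one double integral. No result of~\cite{BBCEK} is used.

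\subsection*{Outline}

Sections~\ref{sec:notation} and~\ref{sec:psido} list the standard facts that we take for granted. Section~\ref{sec:conj} proves the conjugation theorem. Section~\ref{sec:spray} treats the metric and the spray, and Section~\ref{sec:wp} deduces well-posedness.

\section{Notations and background material}\label{sec:notation}

Throughout, $q>d/2+1$ and $I_q:=[1-q,q]$. Note that $q>3/2$. We fix a smooth embedding $M\subset\RR^N$, not necessarily isometric, and regard tangent vectors as elements of $\RR^N$. Let $\Pi(x)$ be the orthogonal projection onto $T_xM$ and put $X_j=\Pi e_j$ for $1\le j\le N$. Every vector field $w$ then satisfies $w=\sum_jw^jX_j$. Integrals are taken with respect to the Riemannian density. On $M\times M$ we write
\[
\rho(x,y)=\abs{y-x},\qquad\delta f(x,y)=f(y)-f(x).
\]

\subsection{Sobolev spaces}

We denote by $H^a$ and $\X a$ the functions and the vector fields of Sobolev class $a\in\RR$. For the following facts see~\cite[Chapter~7]{Tri} and~\cite{IKT}.

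\begin{lem}\label{lem:sobolev}
\leavevmode
\begin{enumerate}
\item The spaces $H^a$ form a complex interpolation scale, and $H^{-a}$ is dual to $H^a$.
\item If $p>d/2$, then $H^p\subset C^0$, and multiplication $H^p\times H^a\to H^a$ is bounded for $\abs a\le p$.
\item If $0<a<1$, then $\iint\rho^{-d-2a}\abs{\delta f}^2\lesssim\norm f_{H^a}^2$.
\end{enumerate}
\end{lem}

\subsection{Groups of diffeomorphisms of finite regularity}

Let $\DM q$ be the set of $C^1$ diffeomorphisms of class $H^q$. For the following facts see~\cite{EM,IKT,BV}. Item~(3) serves only to prove uniqueness for~\eqref{eq:EPDiff} at finite regularity.

\begin{lem}\label{lem:diffeo}
\leavevmode
\begin{enumerate}
\item $\DM q$ is a topological group and a smooth submanifold of $H^q(M,\RR^N)$. Its tangent space at $\varphi$ is $\{u\circ\varphi;\ u\in\X q\}$, and $T\DiffM$ is dense in $T\DM q$. Composition $H^a\times\DM q\to H^a$ is continuous for $0\le a\le q$.
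\item A smooth function of the $1$-jet of $\varphi$ defines a smooth map $\DM q\to H^{q-1}$.
\item If $u$ is a continuous curve in $\X q$, then its flow is a $C^1$ curve in $\DM q$.
\end{enumerate}
\end{lem}

Item~(2) applies to the Jacobian $J_\varphi>0$, to $1/J_\varphi$, and to the pull-back $\varphi^*X=(d\varphi)^{-1}(X\circ\varphi)$ of a smooth vector field. By duality and the change of variables formula
\begin{equation}\label{eq:cov}
\pair{f}{R_\varphi^{-1}h}=\pair{R_\varphi f}{J_\varphi h},
\end{equation}
$R_\varphi$ extends to $H^a$ for $1-q\le a\le0$. It is thus an automorphism of $H^a$ for every $a\in I_q$. Consequently, $\varphi^*$ is an automorphism of $\X a$ for $\abs a\le q-1$, with inverse $\varphi_*z=R_\varphi^{-1}(d\varphi\,z)$.

\section{Pseudo-differential operators}\label{sec:psido}

Let $\Psi^r=\Psi^r(M)$ be the Fr\'echet space of scalar pseudo-differential operators with local symbols in H\"ormander's class $S^r_{1,0}$. Operators on vector fields have matrix symbols in the same class. We write $A^t$ for the transpose of $A$ with respect to $\pair\cdot\cdot$. We need the basic calculus~\cite[Section~18.1]{Hor}, \cite[Chapter~II]{Tay}, and the usual kernel bounds~\cite[Chapter~VI, \S4]{Ste}.

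\begin{lem}\label{lem:calculus}
Let $A\in\Psi^r$ and $B\in\Psi^{r'}$.
\begin{enumerate}
\item $A$ is bounded from $H^a$ to $H^{a-r}$ for all $a$. Moreover, $A^t\in\Psi^r$, $AB\in\Psi^{r+r'}$ and $AB-BA\in\Psi^{r+r'-1}$, and these operations are continuous.
\item There are operators $S_\varepsilon$ with smooth kernels (Friedrichs mollifiers) that are bounded in $\Psi^0$ and converge to the identity in $\Psi^1$ as $\varepsilon\to0$.
\item Off the diagonal, the kernel of $A$ is a smooth function $k$, which depends continuously on $A$. If $r>-d$ and $k(x,y)=\kappa(x,y-x)$ in a chart, then, locally uniformly,
\begin{equation}\label{eq:kernel}
\abs{\partial_x^\alpha\partial_z^\beta\kappa(x,z)}\le C_{\alpha\beta}\abs z^{-d-r-\abs\beta}.
\end{equation}
The constants are uniform on bounded subsets of $\Psi^r$.
\end{enumerate}
\end{lem}

Regard $X_1,\dots,X_N$ as differential operators, let $X_0$ be the identity, and put
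\begin{equation}\label{eq:Lambda}
\Lambda^2:=\sum_{j=0}^NX_j^tX_j.
\end{equation}
This operator is elliptic, symmetric and positive definite. By Seeley's theorem~\cite{See}, its powers $\Lambda^r$, $r\in\RR$, form a group of symmetric operators with $\Lambda^r\in\Psi^r$. The same theorem shows that $(1+\Delta)^s$ is an inertia operator.

An inertia operator $A$ of order $2s$ is elliptic, symmetric and injective, so it is an isomorphism $\X a\to\X{a-2s}$ for all $a$. The Cauchy--Schwarz inequality for the form $\pair{Au}w$ then gives
\begin{equation}\label{eq:coercive}
\norm u_{H^s}\lesssim\norm{Au}_{H^{-s}}\lesssim\pair{Au}u^{1/2}\lesssim\norm u_{H^s}.
\end{equation}

\section{Conjugates of pseudo-differential operators}\label{sec:conj}

In this section all operators act on functions.

\begin{defn}
Let $a,b\in I_q$. An operator $A\in\Psi^{a-b}$ is \emph{$(a,b)$-regular} if $\varphi\mapsto A_\varphi$ is a smooth map from $\DM q$ to $\mathcal L(H^a,H^b)$.
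\end{defn}

\begin{lem}\label{lem:rules}
Suppose that all the exponents below lie in $I_q$.
\begin{enumerate}
\item Sums of $(a,b)$-regular operators are $(a,b)$-regular. If $A$ is $(a,b)$-regular and $B$ is $(b,c)$-regular, then $BA$ is $(a,c)$-regular.
\item If $\Lambda^{a-b}$ is $(a,b)$-regular, then $\Lambda^{b-a}$ is $(b,a)$-regular.
\item Differential operators of order at most one are $(a,a-1)$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation respects sums, products and inverses, and these are smooth operations on bounded operators. This gives (1) and (2). For a smooth vector field $X$ and a smooth function $f$, the chain rule gives $(X+f)_\varphi=\varphi^*X+f\circ\varphi$. The coefficients of this operator depend smoothly on $\varphi$ in $H^{q-1}$, and $H^{q-1}$ multiplies $H^{a-1}$ because $\abs{a-1}\le q-1$.
\end{proof}

\subsection{Conjugates of almost symmetric operators of low order}

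For a function $k$ defined off the diagonal of $M\times M$, put
\[
k_\varphi(x,y):=k(\varphi(x),\varphi(y))\,J_\varphi(x)J_\varphi(y).
\]

\begin{lem}\label{lem:kernel}
Let $k$ be the kernel of an operator in $\Psi^r$, with $r>-d$. Then $\varphi\mapsto\rho^{d+r}k_\varphi$ is a smooth map from $\DM q$ to $L^\infty(M\times M)$.
\end{lem}

\begin{proof}
The Jacobians depend smoothly on $\varphi$ in $C^0$, so we may drop them. We work near a fixed $\varphi_0$, and separately on each set of a finite cover of $M\times M$. On a compact set that misses the diagonal, we are composing $\varphi\times\varphi$ with a smooth function, and the claim is clear.

It remains to consider sets $B\times B$, where $B$ is a closed coordinate ball that $\varphi_0$ maps into a chart. In these coordinates $\rho$ is comparable to $\abs{y-x}$, and $\varphi\mapsto\varphi|_B\in C^1(B,\RR^d)$ is smooth. On a small ball about $\varphi_0|_B$ in this Banach space we have $\abs{\delta\varphi}\gtrsim\rho$. Fix $x\ne y$. The $n$-th derivative of $\varphi\mapsto\kappa(\varphi(x),\delta\varphi)$ in the direction $h$ is
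\[
\sum_{\abs\alpha+\abs\beta=n}\frac{n!}{\alpha!\,\beta!}\,(\partial_x^\alpha\partial_z^\beta\kappa)(\varphi(x),\delta\varphi)\;h(x)^\alpha(\delta h)^\beta.
\]
Since $\abs{\delta h}\lesssim\rho\norm h_{C^1}$, the estimate~\eqref{eq:kernel} bounds this by $C_n\rho^{-d-r}\norm h_{C^1}^n$, uniformly in $x$, $y$ and $\varphi$. Such a bound holds for every $n$, so Taylor's formula gives smoothness in the weighted supremum norm.
\end{proof}

\begin{prop}\label{prop:base}
Let $0<a<1$ and $r=a+1/2$. If $A\in\Psi^r$ and $A-A^t\in\Psi^{r-1}$, then $A$ is $(a,-1/2)$-regular.
\end{prop}

\begin{proof}
Let $k$ be the kernel of $A$, so that $\ell(x,y)=k(x,y)-k(y,x)$ is the kernel of $A-A^t$. Put $c=A1\in C^\infty(M)$. We claim that, for smooth $f$ and $h$,
\begin{equation}\label{eq:form}
\pair{Af}h=\int cfh-\frac12\iint k\,\delta f\,\delta h+\frac12\iint\ell\,\delta f\,h(y).
\end{equation}
Suppose first that $A$ has a smooth kernel. Exchanging $x$ and $y$, we have
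\[
\pair{Af}h-\int cfh=\iint k(x,y)\,\delta f\,h(x)=-\iint k(y,x)\,\delta f\,h(y),
\]
and the mean of the last two expressions gives~\eqref{eq:form}. In general, apply this to $A_\varepsilon=S_\varepsilon^tAS_\varepsilon$. These operators are bounded in $\Psi^r$ and converge to $A$ in $\Psi^{r+1}$, while $A_\varepsilon-A_\varepsilon^t$ is bounded in $\Psi^{r-1}$. By Lemma~\ref{lem:calculus}(3), the integrands of both double integrals converge off the diagonal and are dominated by $C\rho^{2-d-r}$. This is integrable because $r<2$, and the claim follows.

By the Cauchy--Schwarz inequality, Lemma~\ref{lem:sobolev}(3) and the bound $\sup_y\int\rho^{1-d}\,dx<\infty$,
\begin{equation}\label{eq:CS}
\iint\rho^{-d-r}\abs{\delta f}\,\bigl(\abs{\delta h}+\rho\,\abs{h(y)}\bigr)\lesssim\norm f_{H^a}\norm h_{H^{1/2}}.
\end{equation}
Hence~\eqref{eq:form} holds for all $f\in H^a$ and $h\in H^{1/2}$. Apply it to $f\circ\varphi^{-1}$ and $h\circ\varphi^{-1}$, and change variables:
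\[
\pair{J_\varphi A_\varphi f}h=\int(c\circ\varphi)J_\varphi fh-\frac12\iint k_\varphi\,\delta f\,\delta h+\frac12\iint\ell_\varphi\,\delta f\,h(y).
\]
By~\eqref{eq:CS}, this exhibits $J_\varphi A_\varphi\in\mathcal L(H^a,H^{-1/2})$ as a fixed bounded linear function of the three $L^\infty$ functions
\[
(c\circ\varphi)J_\varphi,\qquad\rho^{d+r}k_\varphi,\qquad\rho^{d+r-1}\ell_\varphi.
\]
They depend smoothly on $\varphi$ by Lemmas~\ref{lem:diffeo}(2) and~\ref{lem:kernel}; the latter applies to $\ell$ because $r-1>-d$. Multiplication by $1/J_\varphi$ on $H^{-1/2}$ also depends smoothly on $\varphi$, since $q-1>1/2$.
\end{proof}

\subsection{Conjugates of general operators}

\begin{proof}[Proof of the Smooth Conjugation Theorem]
We use Lemma~\ref{lem:rules} without further mention.

\emph{Step 1: every $A\in\Psi^1$ is $(1/2,-1/2)$-regular.} Proposition~\ref{prop:base} covers $\Lambda$ and the symmetric part of $A$. So $\Lambda^{-1}$ is $(-1/2,1/2)$-regular, and we may assume that $A^t=-A$. By~\eqref{eq:Lambda},
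\[
A=\sum_{j=0}^NB_j\,\Lambda^{-1}X_j,\qquad B_j:=A\Lambda^{-2}X_j^t\Lambda\in\Psi^1.
\]
We have $X_j^t+X_j\in\Psi^0$, and scalar operators commute to leading order. Therefore
\[
B_j^t=-\Lambda X_j\Lambda^{-2}A\equiv B_j\pmod{\Psi^0},
\]
and $B_j$ is $(1/2,-1/2)$-regular by Proposition~\ref{prop:base}. So is $X_j$, and hence so is $A$.

\emph{Step 2: reduction to powers of $\Lambda$.} Let $E$ be the set of $a\in I_q$ for which $\Lambda^{a+1/2}$ is $(a,-1/2)$-regular. If $a,b\in E$, then every $A\in\Psi^{a-b}$ is $(a,b)$-regular, because
\[
A=\Lambda^{-b-1/2}\,\bigl(\Lambda^{b+1/2}A\Lambda^{1/2-a}\bigr)\,\Lambda^{-1}\,\Lambda^{a+1/2}
\]
and Step~1 applies to the bracket. Read from the right, the factors act along the chain
\[
H^a\to H^{-1/2}\to H^{1/2}\to H^{-1/2}\to H^b.
\]

\emph{Step 3: $E=I_q$.} Proposition~\ref{prop:base} gives $(0,1)\subset E$. Suppose that $a$ and $a-1$ lie in $I_q$ and that one of them lies in $E$. By~\eqref{eq:Lambda},
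\[
\Lambda=\sum_{j=0}^NX_j^t\,(X_j\Lambda^{-1})=\sum_{j=0}^N(\Lambda^{-1}X_j^t)\,X_j.
\]
The operators in brackets have order zero. By Step~2 they are $(a,a)$-regular if $a\in E$, and $(a-1,a-1)$-regular if $a-1\in E$. Using the first sum in the first case and the second sum in the second, we find that $\Lambda$ is $(a,a-1)$-regular. Thus both $a$ and $a-1$ lie in $E$.

It follows that $E$ contains all non-integer points of $I_q$, and it only remains to show that $0\in E$. For small $\varepsilon>0$, the numbers $\pm\varepsilon$ and $\pm\varepsilon-1/2$ are non-integer points of $I_q$, since $q>3/2$. By Step~2, $\varphi\mapsto(\Lambda^{1/2})_\varphi$ is smooth with values in
\[
\mathcal L(H^{\varepsilon},H^{\varepsilon-1/2})\cap\mathcal L(H^{-\varepsilon},H^{-\varepsilon-1/2}).
\]
By interpolation this Banach space embeds continuously in $\mathcal L(H^0,H^{-1/2})$. Hence $0\in E$.
\end{proof}

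\begin{rem}
The theorem applies entry by entry to matrices of operators. This covers an operator $A$ on vector fields, since $A\Pi$ is such a matrix and $A_\varphi v=(A\Pi)_\varphi v$ for vector fields $v$ along $\varphi$.
\end{rem}

\section{Smoothness of the metric and the spray on \texorpdfstring{$\DM q$}{Dq(M)}}\label{sec:spray}

From now on $A$ is an inertia operator of order $2s\ge1$. For $f:M\to\RR^N$ put $(Pf)^j:=g(A\Pi f,X_j)$. Then $P$ is an $N\times N$ matrix with entries in $\Psi^{2s}$, and $g(Au,w)=Pu\cdot w$ for vector fields $u,w$, where the dot is the Euclidean product.

\subsection{Smoothness of the extended metric}

\begin{thm}\label{thm:metric}
For $q\ge s$, formula~\eqref{eq:metric} defines a smooth Riemannian metric on $\DM q$. For $q=s$ the metric is strong, that is, $G_\varphi$ identifies $T_\varphi\DM s$ with its dual.
\end{thm}

\begin{proof}
We have
\[
G_\varphi(v,w)=\int(\Lambda^{-s}P)_\varphi v\cdot(\Lambda^s)_\varphi w\;J_\varphi,
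\]
and both $\Lambda^{-s}P$ and $\Lambda^s$ are $(s,0)$-regular. Definiteness and the last assertion follow from~\eqref{eq:coercive}, as $R_\varphi$ is an automorphism of $H^s$.
\end{proof}

\subsection{Smoothness of the extended spray}

A second order vector field on $T\DM q$, given in a chart by $(\varphi,v)\mapsto(v,\Gamma(\varphi,v))$, is the \emph{geodesic spray} if it solves the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
G_\varphi(\Gamma(\varphi,v),h)=\tfrac12(\partial_hG)_\varphi(v,v)-(\partial_vG)_\varphi(v,h)\qquad\text{for all }h.
\end{equation}
If the spray exists, it is unique, its integral curves are the velocities of the geodesics, and it preserves $G(v,v)$. It is also invariant under right translations, since these are smooth isometries.

Suppose that $q\ge s+1/2$. Together with $s\ge1/2$, this says exactly that $\abs{q-2s}\le q-1$. We may therefore define the \emph{momentum} $\mu(v)\in\X{q-2s}$ of $v\in T_\varphi\DM q$ by
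\begin{equation}\label{eq:momentum}
\pair{\mu(v)}z:=\pair{A(v\circ\varphi^{-1})}{\varphi_*z}=\int P_\varphi v\cdot(d\varphi\,z)\,J_\varphi,\qquad z\in\X{2s-q}.
\end{equation}
The integral is a duality pairing, and the second equality is~\eqref{eq:cov}. The next lemma is the classical conservation law, in the regularity that we need.

\begin{lem}\label{lem:momentum}
Let $q\ge2s$, and let $\varphi$ be a $C^1$ curve in $\DM q$, defined on an open interval $\TT$. Then $u=\varphi_t\circ\varphi^{-1}$ solves~\eqref{eq:EPDiff} in the sense of distributions if and only if $\mu(\varphi_t)$ is constant. If $\varphi$ is a smooth curve in $\DiffM$, then $\partial_t\mu(\varphi_t)$ vanishes at each time at which~\eqref{eq:EPDiff} holds.
\end{lem}

\begin{proof}
Let $w$ be a time-dependent vector field of class $C^1$, compactly supported in $\TT\times M$. The identity $\partial_t(\varphi^*w)=\varphi^*(w_t+[u,w])$ gives
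\begin{equation}\label{eq:weak}
\int_\TT\pair m{w_t+[u,w]}\,dt=\int_\TT\pair{\mu(\varphi_t)}{\partial_t(\varphi^*w)}\,dt.
\end{equation}
Up to sign, the left side is~\eqref{eq:EPDiff} tested against $w$. Test fields of class $C^1$ are allowed here, because $m\in C^0(\TT,L^2)$ and $u\in C^0(\TT,C^1)$. For smooth curves, \eqref{eq:weak} says that $\partial_t\mu(\varphi_t)$ is the image of the left side of~\eqref{eq:EPDiff} under $(\varphi_*)^t$, which proves the last assertion.

For the equivalence, it suffices to show that every smooth test field $z$ is a limit in $C^1_c(\TT,C^0)$ of fields of the form $\varphi^*w$. To see this, approximate $d\varphi\,z$ in that topology by smooth $\RR^N$-valued functions $W_n$, and take $w_n=\Pi(W_n\circ\varphi^{-1})$. Then $\varphi^*w_n=(d\varphi)^{-1}(\Pi\circ\varphi)W_n\to z$.
\end{proof}

\begin{thm}\label{thm:spray}
If $q\ge s+1/2$ or $q=s$, then the geodesic spray exists and is a smooth vector field on $T\DM q$.
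\end{thm}

\begin{proof}
For $q=s$, Theorem~\ref{thm:metric} allows us to solve~\eqref{eq:EL} smoothly for $\Gamma$. Let $q\ge s+1/2$, and consider the bundle map
\[
T\DM q\to\DM q\times\X{q-2s},\qquad v\mapsto(\varphi,\mu(v)).
\]
By the first expression in~\eqref{eq:momentum}, it is an isomorphism on each fibre. By the second, it is smooth, since $P$ is $(q,q-2s)$-regular. It therefore has a smooth inverse $F$. In the coordinates $(\varphi,\mu)$, the system
\[
\varphi_t=F(\varphi,\mu),\qquad\mu_t=0
\]
defines a smooth second order vector field $Z$.

We check that $Z$ satisfies~\eqref{eq:EL}. By continuity we may assume that $\varphi$, $v$ and $h$ are smooth. Since $A$ is invertible, \eqref{eq:EPDiff} can be solved for $u_t$. So there is a smooth curve in $\DiffM$ with initial velocity $v$ that satisfies~\eqref{eq:EPDiff}, and thus the geodesic equation, at the instant $t=0$. By Lemma~\ref{lem:momentum}, $\mu_t=0$ at that instant. The velocity of the curve therefore has derivative $Z(v)$ at $t=0$, which proves~\eqref{eq:EL}.
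\end{proof}

\section{Local and global well-posedness of the EPDiff equation}\label{sec:wp}

\subsection{Well-posedness in the Sobolev category}

\begin{thm}\label{thm:sobolev}
Let $A$ be an inertia operator of order $2s\ge1$, and let $q>d/2+1$.
\begin{enumerate}
\item If $q\ge s+1/2$ or $q=s$, every $v\in T\DM q$ is the initial velocity of a unique maximal geodesic. The geodesic flow $\Phi$ is a smooth map, defined on an open neighbourhood $\Omega$ of $\{0\}\times T\DM q$ in $\RR\times T\DM q$.
\item If $q\ge2s$, then for every $u_0\in\X q$ the EPDiff equation has a unique maximal solution
\[
u\in C^0(\TT,\X q)\cap C^1(\TT,\X{q-1}),\qquad u(0)=u_0.
\]
Here $\TT=\{t;\ (t,u_0)\in\Omega\}$, and $u(t)\in\X q$ depends continuously on $(t,u_0)$.
\item If $q=s$, then $\Omega=\RR\times T\DM s$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply the Picard--Lindel\"of theorem to the spray of Theorem~\ref{thm:spray}.

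(2) Note that $2s\ge s+1/2$. By the construction of the spray, the geodesics are exactly the $C^1$ curves of constant momentum. By Lemmas~\ref{lem:momentum} and~\ref{lem:diffeo}(3), the map $\varphi\mapsto u=\varphi_t\circ\varphi^{-1}$ is therefore a bijection from the geodesics issuing from the identity onto the solutions of~\eqref{eq:EPDiff} that are continuous in $\X q$. This gives existence and uniqueness, and continuous dependence follows from Lemma~\ref{lem:diffeo}(1). By~\eqref{eq:EPDiff} and Lemma~\ref{lem:sobolev}(2), $m_t$ is continuous in $\X{q-2s-1}$. Hence $u_t=A^{-1}m_t$ is continuous in $\X{q-1}$.

(3) The zero vector at the identity is a fixed point of the flow, and $\Omega$ is open. By~\eqref{eq:coercive}, there is thus an $\varepsilon>0$ such that every geodesic that starts at the identity with speed at most $\varepsilon$ exists for $\abs t\le1$. By right-invariance, the same holds for every starting point. Speed is conserved, so these geodesics can be continued indefinitely in steps of length one. Every other geodesic is a linear reparametrization of one of them.
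\end{proof}

\subsection{Well-posedness in the smooth category}

The following lemma is a form of the regularity argument of~\cite[Theorem~12.1]{EM}. As in~\cite{Bru}, it needs the flow for a single value of $q$.

\begin{lem}\label{lem:noloss}
In the situation of Theorem~\ref{thm:sobolev}(1), $\Phi$ restricts to a smooth map from $\Omega\cap(\RR\times T\DiffM)$ to $T\DiffM$.
\end{lem}

\begin{proof}
Regard $\Phi(t,v)$ as an $H^q$ map from $M$ to $TM\subset\RR^{2N}$. Let $1\le j\le N$ and let $\eta_\tau$ be the flow of $X_j$. By right-invariance,
\[
\Phi(t,v)\circ\eta_\tau=\Phi(t,v\circ\eta_\tau).
\]
For $v\in T\DiffM$, the right side is a smooth $H^q$-valued function of $(\tau,t,v)$. Differentiating $2n$ times at $\tau=0$ shows that $X_j^{2n}\Phi(t,v)$ is a smooth $H^q$-valued function of $(t,v)$. The operator $D=\sum_{j=1}^NX_j^{2n}$ is elliptic, so $1=QD+K$ with $Q\in\Psi^{-2n}$ and $K$ smoothing. Hence $\Phi=Q(D\Phi)+K\Phi$ is smooth with values in $H^{q+2n}$, for every $n$.
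\end{proof}

\begin{proof}[Proof of the Local and Global Well-posedness Theorem]
Choose $q>d/2+1$ with $q\ge2s$. Theorem~\ref{thm:sobolev} gives unique maximal solutions of both equations. By Lemma~\ref{lem:noloss}, a geodesic with smooth initial value stays in $\DiffM$ and depends smoothly on time and on the initial value. The same then holds for $u=\varphi_t\circ\varphi^{-1}$, because $\DiffM$ is a Fr\'echet Lie group. If $s>d/2+1$, apply Lemma~\ref{lem:noloss} with $q=s$ instead. By Theorem~\ref{thm:sobolev}(3), the smooth solutions exist for all time.
\end{proof}

\begin{rem}
Let $s>d/2+1$. The Eulerian velocities of the geodesics of $\DM s$ extend the global flow of~\eqref{eq:EPDiff} continuously from smooth vector fields to $\X s$, so the Euler--Arnold equation is globally well-posed on $\X s$ in this sense. Theorem~\ref{thm:metric} also verifies the hypothesis of the main theorem of~\cite{BV}. As observed in~\cite{BBCEK}, it follows that the identity component of $\DM s$ is metrically complete and that any two of its points are joined by a minimizing geodesic. The assumption $A=B^2$, made in~\cite{BBCEK} for the global results, is not needed.
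\end{rem}

\end{document}
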